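\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rmd}[thm]{Reminder}
\newtheorem{disc}[thm]{Discussion}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\def\fa{{\mathfrak{a}}}
\def\fc{{\mathfrak{c}}}
\def\fm{{\mathfrak{m}}}
\def\fp{{\mathfrak{p}}}
\def\cM{{\mathcal{M}}}
\def\bu{{\mathbf{u}}}
\def\bv{{\mathbf{v}}}
\def\bw{{\mathbf{w}}}
\def\bff{{\mathbf{f}}}
\def\bH{{\mathbf{H}}}
\def\bK{{\mathbf{K}}}
\def\lra{\longrightarrow}
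\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Lyubeznik numbers, generating morphisms and ranks of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katzman and Sharp showed that Lyubeznik numbers in prime characteristic can be calculated by an algorithm. This paper gives a short proof of their theorem. A generating morphism for a local cohomology module is lifted to a free resolution and reduced to the residue field; each Lyubeznik number is then the rank of an explicit product of matrices. No grading is needed, and the residue field need not be perfect. Two supplementary sections give brief proofs of Katzman's and Sharp's theorems on modules of generalized fractions, and of the correctness of their original procedure.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

The purpose of this paper is to give a short proof of the main result of M.~Katzman and R.~Y.~Sharp in \cite{KS}, by reducing the calculation of Lyubeznik numbers in prime characteristic $p$ to linear algebra over the residue field.

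Let $R$ be a regular ring of characteristic $p$, let $\fp$ be a prime ideal of height $n$ with residue field $k$, and let $\fc \subseteq \fp$ be an ideal. The \emph{Bass numbers} of an $R$-module $M$ at $\fp$ are $\mu^i(\fp,M) = \dim_k \Ext^i_{R_\fp}(k,M_\fp)$, and the \emph{Lyubeznik numbers} of $A = R_\fp/\fc R_\fp$ are
\[
\lambda_{i,j}(A) = \mu^i\big(\fp, H^{n-j}_{\fc}(R)\big).
\]
C.~Huneke and Sharp \cite{HS} proved that they are finite, and G.~Lyubeznik \cite{L93} that they depend only on $A$, $i$ and $j$. The main result of \cite{KS}, set out in its Discussion 6.4, is an algorithm which calculates them when $R$ is a polynomial ring over a field and $\fp$ is a maximal ideal $\fm$.

Write $\cM = H^{n-j}_\fc(R)$. The proof in \cite{KS} replaces $\mu^i(\fm,\cM)$ by the dimension of the socle of $H^i_\fm(\cM)$, by means of an injectivity theorem from \cite{HS}. It then constructs a root of $H^i_\fm(\cM)$ from filter-regular sequences and $F$-module structures on modules of generalized fractions, and compares the socle of the root with that of the whole module. The construction can be shortened by use of Koszul complexes, as in the earlier work of Katzman and W.~Zhang \cite{KZ}, who gave an effective test for the vanishing of $\lambda_{i,j}(A)$. That route still needs the injectivity theorem and the comparison of socles.

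The proof below does not pass through $H^i_\fm(\cM)$. We have $\mu^i(\fp,\cM) = \dim_k \Tor^R_{n-i}(k,\cM)$, and $\cM$ is the direct limit of the iterated Frobenius images of $L = \Ext_R^{n-j}(R/\fc,R)$. One free resolution of $L$ yields resolutions of all these modules, by raising matrix entries to $p$th powers, and that operation commutes with passage to $k$. The outcome is the formula
\[
\lambda_{i,j}(A) = \rank\big(B^{[p^{b-1}]} \cdots B^{[p]}B\big),
\]
where $B$ is a $b \times b$ matrix over $k$ read off from the resolution. It holds for every $R$ and $\fp$ as above. Apart from elementary homological algebra, the proof uses only E.~Kunz's theorem that the Frobenius homomorphism of a regular ring is flat. The resulting algorithm has no search for a filter-regular sequence and no test for the stabilization of a chain of submodules. We make no claim about running times.

The ingredients have antecedents. Lemmas \ref{root} and \ref{ext} are due to Lyubeznik \cite{L97}, and the second goes back to C.~Peskine and L.~Szpiro \cite{PS}; we include their proofs. Lemma \ref{field} is a form of the classical passage to the stable part of a $p$-linear map, used in local cohomology by R.~Hartshorne and R.~Speiser \cite{HaSp}. The closest earlier formula known to us is that of Zhang \cite[Theorem 1.2]{Z}: for a homogeneous ideal over a perfect field, $\lambda_{i,j}$ is the dimension of the stable part of the degree zero component of a double $\Ext$ module. The compatibility of derived restriction with Frobenius belongs to the theory of M.~Emerton and M.~Kisin \cite{EK}, which M.~Blickle and R.~Bondu \cite{BB} applied to Lyubeznik numbers; see also \cite[\S 5]{BBLSZ}. T.~J.~Puthenpurakal \cite{P} proved, by another method, that Koszul homology on variables preserves $F$-finiteness over polynomial and power series rings over an infinite field. What is added here is the observation that this compatibility, applied to a resolution of a generating morphism, already gives the algorithm.

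Sections \ref{gen}, \ref{bass} and \ref{lnos} contain the whole proof. The other two sections are not used in it. They are included so that the remaining principal assertions of \cite{KS} are covered too: Section \ref{gf} proves the theorems about generalized fractions, and Section \ref{frs} verifies the particular procedure of \cite[6.4]{KS}.

\section{\bf Preparatory results about generating morphisms}
\label{gen}

\begin{ntn}
Throughout, $R$ is a regular commutative Noetherian ring of prime characteristic $p$, and $F = F_R$ is extension of scalars along the Frobenius homomorphism of $R$. By \cite{Kunz}, $F$ is exact. All of this applies in particular when $R$ is a field.

For a matrix or column vector $X$, let $X^{[p^e]}$ be the result of raising every entry to the power $p^e$. We identify $F(R^r)$ with $R^r$; then $F$ takes the map with matrix $X$ to the map with matrix $X^{[p]}$. Thus $F^e(R/\fc) = R/\fc^{[p^e]}$, where $\fc^{[p^e]}$ is generated by the $p^e$th powers of the elements of $\fc$.

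By a \emph{pair} $(L,\beta)$ we mean a finitely generated $R$-module $L$ with an $R$-homomorphism $\beta : L \lra F(L)$. The pair \emph{generates} the module
\[
L_\infty := \varinjlim \Big( L \xrightarrow{\ \beta\ } F(L) \xrightarrow{F(\beta)} F^2(L) \lra \cdots \Big).
\]
In the terminology of \cite{L97}, an \emph{$F$-module} is a module $\cM$ with an isomorphism $\cM \cong F(\cM)$. The modules $L_\infty$, with the isomorphisms induced by the maps $F^e(\beta)$, are the \emph{$F$-finite} ones; $\beta$ is a \emph{generating morphism}, and $L$ is a \emph{root} if $\beta$ is injective.
\end{ntn}

\begin{lem}
\label{root}
{\rm (Lyubeznik \cite[2.3]{L97}.)} Let $(L,\beta)$ be a pair, and let $K_e$ be the kernel of the composite $\beta_e : L \lra F^e(L)$, so that $0 = K_0 \subseteq K_1 \subseteq \cdots$. If $K_t = K_{t+1}$, then $K_e = K_t$ for all $e \geq t$, and $\beta$ makes $L/K_t$ a root of $L_\infty$.
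\end{lem}

\begin{proof}
Since $\beta_{e+1} = F(\beta_e) \circ \beta$ and $F$ is exact, $K_{e+1} = \beta^{-1}(F(K_e))$. This gives the first claim. It also gives $K_t = \beta^{-1}(F(K_t))$, so that $\beta$ induces an injection $L/K_t \lra F(L/K_t)$. The surjections $F^e(L) \lra F^e(L/K_t)$ have kernels $F^e(K_t) = \Ker F^e(\beta_t)$, which map to zero in $L_\infty$. They therefore induce an isomorphism of direct limits.
\end{proof}

\begin{lem}
\label{field}
Let $B$ be a $b \times b$ matrix over a field $k$ of characteristic $p$. The vector space generated by the pair $(k^b,B)$ has dimension
\[
\rho(B) := \rank\big(B^{[p^{b-1}]} \cdots B^{[p]}B\big) \qquad (\rho(B) := 0 \text{ if } b = 0).
\]
\end{lem}

\begin{proof}
Apply \ref{root} over $k$. A chain of subspaces of $k^b$ has at most $b$ strict inclusions, so that $K_b = K_{b+1}$ and $J := k^b/K_b$ is a root. The injection $J \lra F_k(J)$ is bijective, because the two spaces have the same dimension. Hence the direct limit is $J$, and $\dim_k J = \rank \beta_b = \rho(B)$.
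\end{proof}

\begin{lem}
\label{ext}
{\rm (See \cite{PS} and \cite[1.11]{L97}.)} Let $C_\bullet$ be a resolution of $R/\fc$ by free modules of finite rank, and let $W : F(C_\bullet) \lra C_\bullet$ lift the natural map $R/\fc^{[p]} \lra R/\fc$. For each $t \geq 0$, the transpose of $W$ induces a map $\beta : L \lra F(L)$, where $L = \Ext^t_R(R/\fc,R)$, and $L_\infty \cong H^t_\fc(R)$.
\end{lem}

\begin{proof}
By exactness, $F^e(C_\bullet)$ resolves $R/\fc^{[p^e]}$, and $F^e(W)$ lifts the natural map $R/\fc^{[p^{e+1}]} \lra R/\fc^{[p^e]}$. As $F$ commutes with transposition and with cohomology, the direct system $(F^e(L))_e$ is the natural system $(\Ext^t_R(R/\fc^{[p^e]},R))_e$. Its limit is $H^t_\fc(R)$, since the ideals $\fc^{[p^e]}$ are cofinal with the powers of $\fc$.
\end{proof}

\section{\bf Bass numbers of $F$-finite $F$-modules are ranks of matrices}
\label{bass}

\begin{ntn}
\label{setup}
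Let $\fp$ be a prime ideal of $R$ of height $n$, let $k = R_\fp/\fp R_\fp$, and let a bar denote application of $k \otimes_R -$. The Koszul complex on a regular system of parameters of $R_\fp$ is a self-dual free resolution of $k$ (see \cite[1.6.10]{BH}). Hence, naturally in the arbitrary $R$-module $M$,
\begin{equation}
\label{dual}
\Ext^i_{R_\fp}(k,M_\fp) \cong \Tor^R_{n-i}(k,M).
\end{equation}

Let $(L,\beta)$ be a pair, and let $P_\bullet$ be a resolution of $L$ by free modules of finite rank, with matrices $D_h : P_h \lra P_{h-1}$ (and $D_0 = 0$). Since $F(P_\bullet)$ resolves $F(L)$, we can lift $\beta$ to a chain map $Q : P_\bullet \lra F(P_\bullet)$, given by square matrices $Q_h$.
\end{ntn}

\begin{thm}
\label{rank}
In the situation of\/ {\rm \ref{setup}}, let $0 \leq i \leq n$ and $s = n-i$. Let $z_1, \ldots, z_b$ be vectors which represent a basis of $V := \Ker \overline{D}_s/\Ima \overline{D}_{s+1}$. There is a unique $b \times b$ matrix $B = (B_{ml})$ over $k$ such that
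\begin{equation}
\label{B}
\overline{Q}_s z_l \equiv \sum_{m=1}^b B_{ml}\, z_m^{[p]} \pmod{\Ima \overline{D}_{s+1}^{[p]}} \qquad (1 \leq l \leq b),
\end{equation}
and $\mu^i(\fp,L_\infty) = \rho(B)$.
\end{thm}

\begin{proof}
For each $e \geq 0$, the complex $F^e(P_\bullet)$ is a free resolution of $F^e(L)$, and $F^e(Q)$ lifts $F^e(\beta)$. The homomorphism $R \lra k$ respects $p$th powers, so that
\[
\overline{F^e(P_\bullet)} = F_k^e(\overline{P}_\bullet) \qquad \text{and} \qquad \overline{F^e(Q)} = F_k^e(\overline{Q}).
\]
Take homology in degree $s$. Since $F_k$ is exact, we obtain
\[
\Tor_s^R(k,F^e(L)) = F_k^e(V) \qquad \text{and} \qquad \Tor_s^R(k,F^e(\beta)) = F_k^e(\tau),
\]
where $\tau : V \lra F_k(V)$ is induced by $\overline{Q}_s$. Now $\Tor$ commutes with direct limits, and so the pair $(V,\tau)$ over $k$ generates $\Tor_s^R(k,L_\infty)$.

The basis of $F_k(V) = H_s(F_k(\overline{P}_\bullet))$ obtained from the chosen basis of $V$ by extension of scalars is represented by $z_1^{[p]}, \ldots, z_b^{[p]}$. Thus (\ref{B}) says exactly that $B$ is the matrix of $\tau$. The result follows from \ref{field} and (\ref{dual}).
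\end{proof}

\begin{note}
If the entries of the $D_h$ lie in $\fp$, as for a minimal resolution, then we can take $B = \overline{Q}_{n-i}$. Also, finiteness of the Bass numbers was not assumed: the theorem recovers the bound $\mu^i(\fp,L_\infty) \leq b = \mu^i(\fp,L)$ (compare \cite[Theorem 2.1]{HS}).
\end{note}

\section{\bf Lyubeznik numbers}
\label{lnos}

\begin{disc}
\label{alg}
Let $\fp$, $n$ and $k$ be as in \ref{setup}, and let $\fc \subseteq \fp$ be an ideal. As $\lambda_{i,j}(R_\fp/\fc R_\fp) = 0$ when $i > n$ or $j > n$, we suppose that $0 \leq i,j \leq n$. Put $s = n-i$ and $t = n-j$, and write $^T$ for transpose. The procedure is as follows.
\begin{enumerate}
\item Find the matrices $\partial_1, \ldots, \partial_{t+1}$ of a free resolution $C_\bullet$ of $R/\fc$ with $C_0 = R$, and put $\partial_0 = 0$. Starting from $W_0 = 1$, solve $\partial_h W_h = W_{h-1}\partial_h^{[p]}$ for $W_1, \ldots, W_t$.
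\item Find a matrix $Y$ whose columns generate $\Ker \partial_{t+1}^T$, and a matrix $D_1$ whose columns generate $\{v : Yv \in \Ima \partial_t^T\}$. Solve $Y^{[p]}Q_0 = W_t^T Y$ for $Q_0$.
\item Find the next matrices $D_2, \ldots, D_{s+1}$ of a free resolution of $\Coker D_1$. Solve $D_h^{[p]}Q_h = Q_{h-1}D_h$ for $Q_1, \ldots, Q_s$.
\item By linear algebra over $k$, find the matrix $B$ of (\ref{B}), and return $\rho(B)$.
\end{enumerate}
\end{disc}

We can now prove the main theorem. As in any statement about algorithms, it is understood that one can perform the field operations, and test equality, in the coefficient field.

\begin{thm}
\label{main}
For every regular ring $R$ of characteristic $p$, the number returned by\/ {\rm \ref{alg}} is $\lambda_{i,j}(R_\fp/\fc R_\fp)$. If $R = {\mathbb K}[X_1, \ldots, X_r]$ for a field ${\mathbb K}$, and $\fc$ and $\fp$ are given by generators, then\/ {\rm \ref{alg}} is an algorithm.
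\end{thm}

\begin{proof}
Step (i) constructs the beginning of a chain map $W$ as in \ref{ext}; let $(L,\beta)$ be the resulting pair, so that $L_\infty \cong H^{n-j}_\fc(R)$. In step (ii), $Y$ identifies $\Coker D_1$ with $L$. The map $W_t^T$ takes $\Ker \partial_{t+1}^T$ into $\Ker (\partial_{t+1}^{[p]})^T$, which is $\Ima Y^{[p]}$ because $F$ is exact. Hence $Q_0$ exists and induces $\beta$. Step (iii) extends it to the beginning of a chain map $Q$ as in \ref{setup}. By \ref{rank}, step (iv) returns $\mu^i(\fp,H^{n-j}_\fc(R))$, as required.

Steps (i)--(iii) consist of finitely many calculations of the kernel of a matrix and finitely many solutions of soluble linear systems over $R$. (For $D_1$, project the kernel of the block matrix $[\,Y \ \ \partial_t^T\,]$.) Over a polynomial ring, both tasks are performed by Gr\"obner bases: see \cite[Chapter 15]{E}. So is the test for membership of $\fp$, which makes the arithmetic in $k$ in step (iv) effective.
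\end{proof}

\begin{ex}
Let $R = ({\mathbb Z}/2{\mathbb Z})[X_1, \ldots, X_7]$, let $\fp$ be generated by the variables, and let $\fc = (X_1,X_2) \cap (X_3,X_4) \cap (X_5,X_6,X_7)$. The matrices displayed in \cite[Example 6.6]{KS} show that the pair on $\Ext^4_R(R/\fc,R)$ is a direct sum of two pairs of the form
\[
\big(R/(x_1, \ldots, x_5),\ (x_1 \cdots x_5)^{p-1}\big),
\]
where $x_1, \ldots, x_5$ are distinct variables. Resolve each summand by its Koszul complex. We can take for $Q$ the map which multiplies the basis vector indexed by $S \subseteq \{1, \ldots, 5\}$ by $\prod_{l \notin S} x_l^{p-1}$. Then $B$ is the $2 \times 2$ identity matrix for $s = 5$, and is zero otherwise. Hence $\lambda_{2,3} = 2$ and $\lambda_{i,3} = 0$ for $i \neq 2$, in agreement with the table given there.
\end{ex}

\section{\bf Modules of generalized fractions}
\label{gf}

This section gives short proofs of Theorems 3.4, 4.1 and 4.5 and Corollary 4.6 of \cite{KS}. Like every extension of scalars, $F$ commutes naturally with tensor products, and we identify $F(L \otimes_R N)$ with $F(L) \otimes_R F(N)$.

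\begin{lem}
\label{tensor}
If $(L,\beta)$ and $(N,\theta)$ are pairs, then $(L \otimes_R N, \beta \otimes \theta)$ generates $L_\infty \otimes_R N_\infty$. In particular, a tensor product of two $F$-finite $F$-modules is $F$-finite.
\end{lem}

\begin{proof}
The module $L_\infty \otimes_R N_\infty$ is the direct limit of the $F^e(L) \otimes_R F^{e'}(N)$, and the indices with $e = e'$ are cofinal.
\end{proof}

\begin{rmd}
\label{frac}
(Sharp--Zakeri \cite[\S 2]{SZ}.) Let $n \geq 1$. For a column $\bu \in R^n$, put $\fa(\bu) = (u_1, \ldots, u_{n-1})R$, and let $\bu^a$ have entries $u_l^a$. Bold capitals denote lower triangular matrices over $R$, and $|\bH|$ is a determinant. A non-empty set $U \subseteq R^n$ is \emph{triangular} if it is closed under raising entries to positive powers and, for all $\bu,\bv \in U$, there exist $\bH$, $\bK$ and $\bw \in U$ with $\bH\bu = \bw = \bK\bv$.

For an $R$-module $M$, the module $U^{-n}M$ consists of the fractions $m/\bu$, with $m \in M$ and $\bu \in U$. They are $R$-linear in $m$, and $m/\bu = m'/\bv$ if and only if $|\bH|m - |\bK|m' \in \fa(\bw)M$ for some $\bH$, $\bK$, $\bw$ as above. The construction rests on \cite[Lemma 2.3]{SZ}, which says that, for $\bu,\bv \in U$,
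\begin{equation}
\label{routes}
\bH\bu = \bv = \bK\bu \quad \Longrightarrow \quad v_1 \cdots v_n\big(|\bH| - |\bK|\big) \in \fa(\bv^2).
\end{equation}
For $\bff \in R^n$, one writes $M_\bff$ for $U^{-n}M$ when $U = \{(f_1^{a_1}, \ldots, f_n^{a_n}) : a_1, \ldots, a_n \geq 0\}$.
\end{rmd}

\begin{thm}
{\rm (Katzman--Sharp \cite{KS}.)} Let $U \subseteq R^n$ be triangular, let $\bff \in R^n$, and let $\cM$ be an $F$-module.
\begin{enumerate}
\item There is an isomorphism $\phi : F(U^{-n}R) \lra U^{-n}R$ with $\phi(r \otimes 1/\bu) = r/\bu^p$, and $U^{-n}\cM \cong U^{-n}R \otimes_R \cM$ is an $F$-module.
\item The cyclic submodule $R(1/\bff)$ is a root of $R_\bff$. If $\cM$ is $F$-finite, then so is $\cM_\bff$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Take a copy $M[\bu]$ of a module $M$ for each $\bu \in U$. Then $U^{-n}M$ is the quotient of $\bigoplus_{\bu} M[\bu]$ by the relations
\[
\fa(\bu)M[\bu] = 0, \qquad m[\bu] = |\bH|m[\bH\bu] \quad (\text{whenever } \bH\bu \in U).
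\]
Indeed, the fractions satisfy these relations; each element of the quotient has the form $m[\bu]$; and if $m/\bu = 0$, then the relations force $m[\bu] = 0$. Right exactness of tensor products now gives $U^{-n}M \cong U^{-n}R \otimes_R M$. It also shows that $F(U^{-n}R)$ is presented by the generators $\langle\bu\rangle = 1 \otimes 1/\bu$ and the relations
\[
\fa(\bu^p)\langle\bu\rangle = 0, \qquad \langle\bu\rangle = |\bH|^p\langle\bH\bu\rangle.
\]
As $\bH^{[p]}\bu^p = (\bH\bu)^p$, the map $\phi$ is well defined. It is surjective because $1/\bu = (u_1 \cdots u_n)^{p-1}/\bu^p$.

Each element of $F(U^{-n}R)$ has the form $r\langle\bu\rangle$. Suppose that $r/\bu^p = 0$, so that $\bK\bu^p = \bw \in U$ and $|\bK|r \in \fa(\bw)$ for some $\bK$. Put $w = w_1 \cdots w_n$ and $\bH = \bK\diag(\bu^{p-1})$, so that $\bH\bu = \bw$. Both $\bH^{[p]}$ and $\diag(\bw^{p-1})\bK$ take $\bu^p$ to $\bw^p$. By (\ref{routes}),
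\[
w^p|\bH|^p r \equiv w^{2p-1}|\bK|r \equiv 0 \pmod{\fa(\bw^{2p})}.
\]
Hence $r\langle\bu\rangle = w^p|\bH|^p r\langle\bw^2\rangle = 0$, and $\phi$ is injective. The tensor product of $\phi^{-1}$ with the isomorphism $\cM \cong F(\cM)$ makes $U^{-n}\cM$ an $F$-module.

(ii) The submodules $L_e = R(1/\bff^{p^e})$ form an ascending chain with union $R_\bff$. By exactness, $F(L_e)$ is a submodule of $F(R_\bff)$, and $\phi$ maps it onto $L_{e+1}$. Thus $\phi^{-1}$ restricts to an injection $L_0 \lra F(L_0)$, and the isomorphisms $\phi \circ F(\phi) \circ \cdots \circ F^{e-1}(\phi) : F^e(L_0) \lra L_e$ identify its direct system with the chain. This proves the first claim, and the second follows from (i) and \ref{tensor}.
\end{proof}

\section{\bf Filter-regular sequences}
\label{frs}

Finally, we verify the procedure of \cite[6.4]{KS}, without use of generalized fractions. Let $\fm$ be a maximal ideal of $R$, let $k = R/\fm$, and let $E$ be the injective envelope of $k$.

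A \emph{morphism} of pairs $(L,\beta) \lra (L',\beta')$ is an $R$-homomorphism $\psi$ with $F(\psi) \circ \beta = \beta' \circ \psi$. Since $F$ and direct limits are exact, kernels and cokernels of morphisms are pairs, and $L \mapsto L_\infty$ is exact. If $\fm^aL = 0$, then $(\fm^a)^{[p^e]}F^e(L) = 0$, so that an $\fm$-torsion pair generates an $\fm$-torsion module.

\begin{lem}
\label{inj}
{\rm (Compare \cite[3.7]{HS} and \cite[4.8]{KS}.)} If $J$ is an $\fm$-torsion root and $a = \dim_k(0 :_J \fm)$, then $J_\infty \cong E^a$.
\end{lem}

\begin{proof}
Apply \ref{rank} with $i = 0$. By (\ref{dual}), $B$ represents the injection $\Hom_R(k,J) \lra \Hom_R(k,F(J))$, and so is an invertible $a \times a$ matrix. Thus the $\fm$-torsion module $J_\infty$ has socle of dimension $a$, and embeds in $E^a$. For each $e$, it contains $F^e(J)$, and therefore a copy of $F^e(k^a) = (R/\fm^{[p^e]})^a$. This copy lies in $(0 :_{E^a} \fm^{[p^e]})$, and has the same length by Matlis duality. Hence $J_\infty$ contains all these annihilators, whose union is $E^a$.
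\end{proof}

\begin{ntn}
\label{filter}
Let $(N,\theta)$ be a pair which generates $\cM$. Let $g_1, \ldots, g_{i+1} \in \fm$ be an \emph{$\fm$-filter-regular sequence} on $N$: this means that, with $N_h = N/(g_1, \ldots, g_h)N$, the modules $Z_h = (0 :_{N_h} g_{h+1})$ are $\fm$-torsion for $0 \leq h \leq i$. For $1 \leq h \leq i+1$, put $\pi_h = (g_1 \cdots g_h)^{p-1}$ and let
\[
\fc_h = \bigcup_{a \geq 0} \big((g_1^{a+1}, \ldots, g_{h-1}^{a+1})R : (g_1 \cdots g_h)^a\big).
\]
This ascending union is the \emph{lower limit ideal} of \cite{KS}. Put $\pi_0 = 1$, $g_0 = 0$ and $\fc_0 = 0$. The procedure of Katzman and Sharp forms
\[
G = (\fc_{i+1}N :_N g_{i+1})\big/(\fc_i + g_iR)N,
\]
with the map $G \lra F(G)$ induced by $\pi_i\theta$, passes to a root $J$ as in \ref{root}, and returns $\dim_k(0 :_J \fm)$.
\end{ntn}

The first paragraph of the next proof is the dimension shifting familiar from the Nagel--Schenzel isomorphism \cite{NS}; compare \cite{KSZ} and \cite{HQ}. The theorem also shows that $Z_i$ can replace $G$, so that the lower limit ideals need not be calculated.

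\begin{thm}
In the situation of\/ {\rm \ref{filter}}, each of $(Z_i,\pi_i\theta)$ and $(G,\pi_i\theta)$ is a pair which generates $H^i_\fm(\cM)$. If $J$ is the root obtained from either of them, then $\dim_k(0 :_J \fm) = \mu^i(\fm,\cM)$.
\end{thm}

\begin{proof}
For $g \in R$, the pair $(R,g^{p-1})$ generates $R_g$, by way of the maps $r \mapsto r/g^{p^e}$. Multiplication by $g$ is a morphism $(R,1) \lra (R,g^{p-1})$ which induces the natural map $R \lra R_g$. Let $T_h$ be generated by $(N_h,\pi_h\theta)$, so that $T_0 = \cM$. By \ref{tensor}, the morphism $g_{h+1} : (N_h,\pi_h\theta) \lra (N_h,\pi_{h+1}\theta)$ yields an exact sequence
\[
0 \lra (Z_h)_\infty \lra T_h \lra (T_h)_{g_{h+1}} \lra T_{h+1} \lra 0 \qquad (0 \leq h \leq i).
\]
Here $(Z_h)_\infty$ is $\fm$-torsion, while all local cohomology of $(T_h)_{g_{h+1}}$ at $\fm$ vanishes because $g_{h+1} \in \fm$. It follows that $(Z_h)_\infty = H^0_\fm(T_h)$ and $H^a_\fm(T_{h+1}) \cong H^{a+1}_\fm(T_h)$ for all $a \geq 0$. Hence
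\begin{equation}
\label{Z}
(Z_h)_\infty \cong H^h_\fm(\cM) \qquad (0 \leq h \leq i).
\end{equation}

For the pair $(R/(g_1, \ldots, g_{h-1})R,\pi_h)$, the map $\beta_e$ of \ref{root} is multiplication by $(g_1 \cdots g_h)^{p^e-1}$, so that the root given by \ref{root} is $R/\fc_h$. By \ref{tensor}, the surjection $(N_{h-1},\pi_h\theta) \lra (N/\fc_hN,\pi_h\theta)$ induces an isomorphism of limits; that is, its kernel $X_h$ generates $0$. As $\fc_i + g_iR \subseteq \fc_{i+1}$, there is a commutative square of pairs
\[
\begin{CD}
(N_i,\pi_i\theta) @>{g_{i+1}}>> (N_i,\pi_{i+1}\theta)\\
@VVV @VVV\\
(N/(\fc_i + g_iR)N,\pi_i\theta) @>{g_{i+1}}>> (N/\fc_{i+1}N,\pi_{i+1}\theta).
\end{CD}
\]
The vertical maps are surjective. The right one has kernel $X_{i+1}$, and the kernel of the left one is a quotient pair of $X_i$ (or is zero, if $i = 0$). Both therefore induce isomorphisms of limits, and so the horizontal kernels $Z_i$ and $G$ generate the same module.

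By (\ref{Z}), \ref{root} and \ref{inj}, $H^h_\fm(\cM)$ is injective for $h \leq i$. The spectral sequence $\Ext^a_R(k,H^h_\fm(\cM)) \Rightarrow \Ext^{a+h}_R(k,\cM)$ thus gives $\Ext^i_R(k,\cM) \cong \Hom_R(k,H^i_\fm(\cM))$, as in \cite[1.4]{L93}. The root $J$ embeds in $H^i_\fm(\cM)$, and so is $\fm$-torsion; by \ref{inj}, the last vector space has dimension $\dim_k(0 :_J \fm)$.
\end{proof}

\end{document}
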